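\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}

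\title{The first-order part of the thin set theorem\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thin set theorem $\RT^n_{<\infty,\ell}$ says that every finite coloring of the $n$-element sets of integers takes at most $\ell$ colors on some infinite set. We prove that for every $n$ and every large enough $\ell$, it is $\Pi^1_1$-conservative over $\BS^0_{n+1}$, so that its first-order part is exactly $\BS_{n+1}$. For triples this holds as soon as $\ell\geq 2$, which is optimal. From dimension~$4$ on, a second behavior appears: for a range of values of $\ell$, the theorem is strictly weaker than $\ACA_0$, and yet its first-order part is all of Peano arithmetic. This answers a question of Miyata and Yokoyama. Both results come from an analysis of the iterated jumps of solutions.
\end{abstract}

\section{Introduction}

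This article determines the arithmetical consequences of a family of weakenings of Ramsey's theorem. Write $[X]^n$ for the set of $n$-element subsets of $X$. Ramsey's theorem provides, for each finite coloring of $[\NN]^n$, an infinite set on which a single color occurs. The following statement, also called the achromatic Ramsey theorem, tolerates a fixed number of colors.

\begin{statement}[Thin set theorem]
For $n,\ell\geq1$, $\RT^n_{<\infty,\ell}$ is the statement ``For every $k$ and every $f:[\NN]^n\to k$, there is an infinite set $H$ such that $f$ takes at most $\ell$ values on $[H]^n$.''
\end{statement}

\subsection{Thin sets in Reverse Mathematics}

For $n\geq3$, Ramsey's theorem is equivalent to $\ACA_0$ (see Jockusch~\cite{jockusch} and Simpson~\cite{simpson}). Wang~\cite{wang} discovered that $\RT^n_{<\infty,\ell}$ is strictly weaker when $\ell$ is large. Cholak and Patey~\cite{cp} located the threshold. Let $d_0,d_1,\ldots=1,1,2,5,14,\ldots$ be the Catalan numbers. For $n\geq 3$, $\RT^n_{<\infty,\ell}$ is equivalent to $\ACA_0$ if $\ell<d_{n-1}$, and otherwise it admits cone avoidance and does not imply $\ACA_0$.

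The \emph{first-order part} of a statement is the set of first-order sentences that it proves over $\RCA_0$. For Ramsey's theorem with arbitrarily many colors, it is $\BS_2$ in dimension~$1$, by Hirst~\cite{hirst}, and $\BS_3$ in dimension~$2$, by Slaman and Yokoyama~\cite{sy}. The long-standing case of pairs and two colors was recently settled by Hwang, who showed that it is $\BS_2$ (see the account in~\cite{ovw}). In higher dimensions, the following lower bound is known.

\begin{theorem}[Miyata and Yokoyama~\cite{my}]\label{thm:my}
For all $n,\ell\geq1$, $\RCA_0+\RT^n_{<\infty,\ell}$ proves $\BS^0_{n+1}$.
\end{theorem}

For $n\geq3$ and $\ell\geq d_{n-1}$, this leaves the first-order part anywhere between $\BS_{n+1}$ and Peano arithmetic ($\PA$). Miyata and Yokoyama asked whether $\RT^n_{<\infty,\ell}$ fails to imply $\IS^0_{n+1}$ whenever $\ell>d_{n-1}$.

\subsection{Thin sets and iterated jumps}

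Bounding the first-order part by $\BS_{n+1}$ calls for solutions whose $(n-1)$st jump is under control. Monin and Patey~\cite{mp} obtained such a control for the pigeonhole principle. Levy Patey and Mimouni~\cite{lm} extended it to the Erd\H{o}s-Moser theorem: among other results, they showed that every $\Delta^0_m$ tournament has an infinite transitive subtournament of low$_{m+1}$ degree. They presented their work as a step towards iterated jump control for other combinatorial theorems. We obtain this control for thin sets with a bounded number of colors, and we show that it can fail even when cone avoidance holds.

Two sequences of integers appear in the results. The sequence $(\ell_n)_{n\geq2}$ counts paths in a finite graph (Definition~\ref{def:ell}), and starts with
\[ \ell_2=1,\qquad \ell_3=2,\qquad \ell_4=11. \]
The sequence $(\lambda_n)_{n\geq1}=1,1,2,6,23,104,\ldots$ is defined by $\lambda_1=1$ and
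\begin{equation}\label{eq:lambda}
\lambda_{n+1}=\sum_{j=1}^n\ \sum_{\substack{r_1+\dots+r_j=n\\ r_1,\dots,r_j\geq1}}\lambda_j\,\lambda_{r_1}\cdots\lambda_{r_j}.
\end{equation}
We prove three theorems.

\begin{maintheorem}\label{main:conservation}
Fix $n\geq2$ and $\ell\geq\ell_n$. Then $\WKL_0+\RT^n_{<\infty,\ell}$ is $\Pi^1_1$-conservative over $\RCA_0+\BS^0_{n+1}$. The first-order part of $\RT^n_{<\infty,\ell}$ is exactly $\BS_{n+1}$.
\end{maintheorem}

The case $n=2$ is the theorem of Slaman and Yokoyama. Since $\ell_3=2$, the case of triples is completely settled: the first-order part is $\PA$ for $\ell=1$, and $\BS_4$ for every $\ell\geq2$. One might expect the Catalan threshold to separate the two cases in every dimension. It does not.

\begin{maintheorem}\label{main:pa}
Suppose that $n\geq3$ and $\ell<\lambda_n$, or that $n=4$ and $\ell=6$. Then $\RC A_0+\RT^n_{<\infty,\ell}$ proves $\IS^0_m$ for every $m$. The first-order part of $\RT^n_{<\infty,\ell}$ is exactly $\PA$.
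\end{maintheorem}

The numbers $d_{n-1}$ satisfy the recursion~\eqref{eq:lambda} with the factor $\lambda_j$ deleted, so $\lambda_n\geq d_{n-1}+2$ for $n\geq5$. Hence the question of Miyata and Yokoyama has a positive answer for $n=3$, a positive answer for large $\ell$ in every dimension, and a counterexample in every dimension $n\geq4$. For instance, the statement that every finite coloring of $4$-element sets takes at most six colors on an infinite set proves every theorem of $\PA$, although it does not imply the existence of the halting set.

The contrast is already visible in the standard model.

\begin{maintheorem}\label{main:effective}
\leavevmode
\begin{enumerate}
\item If $n\geq2$ and $\ell\geq\ell_n$, then every computable instance of $\RT^n_{<\infty,\ell}$ has a solution of low$_n$ degree.
\item If $n$ and $\ell$ are as in Main Theorem~\ref{main:pa}, then there is a computable instance all of whose solutions $H$ satisfy $\emptyset^{(n-2)}\leq_T H^{(n-3)}$. In particular, no solution is low$_m$ for any $m$.
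\end{enumerate}
\end{maintheorem}

For $n=2$, the first item is due to Cholak, Jockusch and Slaman~\cite{cjs}. For $n\geq4$, our two bounds do not meet. In dimension~$4$, for example, the values $7\leq\ell\leq10$ are left open. We do not know whether the first-order part of $\RT^n_{<\infty,\ell}$ is always one of $\BS_{n+1}$ and $\PA$.

\subsection{Definitions and notation}

For sets $X,Y$ of integers, $X<Y$ means that every element of $X$ is below every element of $Y$. An \emph{initial segment} of $X$ is a set $X\cap[0,m)$. Finite sets are identified with their codes, and $k$ with $\{0,\dots,k-1\}$. The \emph{columns} of a set $Q$ are the sets $Q[e]=\{x:\langle e,x\rangle\in Q\}$.

The numbers $n$ and $\ell$ are always standard, while the number $k$ of colors may be nonstandard. In a model of arithmetic, ``finite'' means coded, ``infinite'' means unbounded, and $X\leq_TY$ means that $X$ is $\Delta^0_1(Y)$. Definable predicates may have number parameters. A model $(M,S)$ is \emph{topped} by $Z$ if $S$ consists of the $\Delta^0_1(Z)$ sets.

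We use the standard correspondence between jumps and fragments of arithmetic (see~\cite{hp}). If $(M,S)\models\RCA_0+\BS^0_{m+1}$ with $m\geq2$, then the $\Delta^0_2$-definable sets form a model of $\RCA_0+\BS^0_m$, which contains $Z'$ for each $Z\in S$. For $i\geq1$, the $\Sigma^0_i(Z')$ predicates are the $\Sigma^0_{i+1}(Z)$ ones. We also use that $\BS^0_2$ proves the infinite pigeonhole principle~\cite{hirst}.

\subsection{Organization of this paper}

Section~\ref{sec:picture} describes the construction informally. Section~\ref{sec:prelim} introduces towers of Scott codes and the graph that defines $\ell_n$. The forcing is developed in Section~\ref{sec:forcing}. The three main theorems are then proved in Sections~\ref{sec:conservation}, \ref{sec:pa} and~\ref{sec:effective}.

\section{The big picture}\label{sec:picture}

This section is only motivation. The reader may keep in mind a $\Delta^0_2$ coloring $f$ of pairs, which is what a computable coloring of triples becomes in the limit.

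\subsection{Commitments}

To decide a $\Sigma^0_1$ property of a solution without querying $f$, one usually asks whether a witness can be found whatever the coloring is. If not, compactness yields a coloring $g$ of low complexity with no witness. One then forces the negation by committing the rest of the solution to be a solution for $g$ as well. We take this use of commitments from~\cite{lm}, and the hierarchy of Scott sets in which they live from~\cite{mp}.

In~\cite{lm}, the commitments concern transitivity and can be accumulated freely. Commitments about colors cannot. Suppose that every computable $2$-coloring of pairs is constant on a tail of $G$. Then $G'$ can find that constant. Applied to stable colorings, this lets $G'$ separate any two disjoint $\Sigma^0_3$ sets, so $G$ is high.

\subsection{Simulation}

We therefore use a single set $L$ of colors, and only make commitments of the form ``$g$ will take its colors in $L$''. Such a commitment may be impossible to keep. To have enough of them to choose from, we prepare a sequence $g_0,g_1,\ldots$ in which $g_t$ imitates $f$ on the first $t$ questions, for all sets $L$ at once. We will commit only to those $g_t$ that suit our choice of $L$.

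\subsection{Coloring the commitments}

The colors that $g_t$ will need in the future form a coloring of the index $t$. Finding many indices that need the same few colors is again a thin set problem, one jump higher. We thus put the commitments into the generic object, next to the points, and we color tuples that mix both kinds of elements.

Two operations produce new colorings. Taking a limit raises the complexity by one and removes a coordinate. Simulating lowers the complexity by one and adds a coordinate, namely the commitment. The sum of complexity and dimension never exceeds $n$, and the process terminates. Each way of running it to the end contributes at most one color to $L$.

\section{Scott codes and patterns}\label{sec:prelim}

Fix $n\geq2$ until the end of Section~\ref{sec:conservation}.

\subsection{Towers of Scott codes}

\begin{definition}
A set $Q$ is a \emph{Scott code} if for every $j$, every infinite binary tree computable from $Q[0]\oplus\dots\oplus Q[j]$ has a path that is a column of $Q$.
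\end{definition}

In particular, any set computable from finitely many columns is a column. We need two known facts. Their formalized versions are recalled in~\cite[Section 2]{ovw}.

\begin{lemma}[Folklore, $\RCA_0$]\label{lem:scott}
For every $Z$, there is a $Z$-computable infinite binary tree all of whose paths are Scott codes having $Z$ as a column.
\end{lemma}

\begin{proposition}[H\'ajek~\cite{hajek}]\label{prop:hajek}
Let $(M,S)$ be a countable model of $\RCA_0+\BS^0_2$ topped by $Y$. Every infinite binary tree in $S$ has a path $P$ such that $(P\oplus Y)'\leq_TY'$. The $\Delta^0_1(P\oplus Y)$ sets then form a model of $\RCA_0+\BS^0_2$.
\end{proposition}

\begin{definition}
A \emph{tower over $Z$} is a sequence of Scott codes $Q_0,\dots,Q_{n-1}$ such that $Z$ is a column of $Q_0$, and $Q_c'$ is a column of $Q_{c+1}$ for $c<n-1$. We write $\M_c$ for the collection of columns of $Q_c$, and put $P_0=Z$ and $P_{c+1}=Q_c'$.
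\end{definition}

Thus $P_c\in\M_c$, and $P_c$ computes $Q_j$ and $P_j$ for all $j<c$.

\subsection{The pattern graph}

The generic object will have elements of several sorts. A sort records the level of an element and the shape of the parameters on which it depends.

\begin{definition}
A \emph{pattern} is a finite sequence of sorts, and its \emph{size} $|\pi|$ is the sum of their sizes. \emph{Sorts} are generated as follows.
\begin{itemize}
\item $\pp=[0;\emptyset]$ is a sort of level $0$ and size $1$.
\item If $1\leq c<n$, and $\pi$ is a pattern of size less than $n$ whose sorts have level at most $c+1$, then $[c;\pi]$ is a sort of level $c$ and size $1+|\pi|$.
\end{itemize}
\end{definition}

There are finitely many sorts. We write concatenation of patterns as juxtaposition.

\begin{definition}
The \emph{pattern graph} is the following directed multigraph. Its nodes are the pairs $(c,\pi)$ such that $c+|\pi|\leq n$ and all sorts of $\pi$ have level at most $c+1$. Its \emph{root} is $(0,\pp^n)$. It has two kinds of edges.
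\begin{itemize}
\item \emph{Descending edges.} If $c\geq1$ and $\rho$ is a nonempty pattern whose sorts have level less than $c$, there is an edge
\[ (c,\ \pi\rho)\longrightarrow(c-1,\ [c;\pi]\,\rho). \]
\item \emph{Ascending edges.} For $j\geq1$, there is an edge
\[ (c,\ \pi_0\,[c;\pi_1]\cdots[c;\pi_j])\longrightarrow(c+1,\ \pi) \]
for each tuple $(J_0,\dots,J_j)$ of sets of positions of $\pi$ such that the $J_i$ cover all positions, $\pi$ restricted to $J_i$ is $\pi_i$, and $J_1,\dots,J_j$ are pairwise distinct.
\end{itemize}
\end{definition}

Neither rule increases $c+|\pi|$. At level $0$, an ascending edge simply deletes a final $\pp$.

\begin{lemma}
The pattern graph is finite and acyclic.
\end{lemma}
\begin{proof}
Finiteness is clear. Suppose there is a cycle, and let $c$ be the least level of its nodes. Count the occurrences of sorts of level $c$ in a pattern, nested occurrences included. The cycle contains an ascending edge leaving level $c$, and this edge decreases the count. Only a descending edge leaving level $c$ can increase the count, and the cycle contains none. This is a contradiction.
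\end{proof}

\begin{definition}\label{def:ell}
Let $w(c,\pi)$ be the number of paths from the root to $(c,\pi)$, with $w(c,\pi)=0$ if $(c,\pi)$ is not a node. Put $\ell_n=\sum_{c\leq n}w(c,\emptyset)$.
\end{definition}

In the target $(c,\pi)$ of an ascending edge, all sorts have level at most $c$. In the target $(c,\pi)$ of a descending edge, the first sort has level $c+1$, and it is followed by a nonempty sequence of sorts of level at most $c$. A node of the second form receives exactly one edge. Hence, for $\rho$ as in the descending rule,
\begin{equation}\label{eq:width}
w(c-1,[c;\pi]\rho)=w(c,\pi\rho).
\end{equation}

\begin{lemma}
We have $\ell_2=1$, $\ell_3=2$ and $\ell_4=11$.
\end{lemma}
\begin{proof}
Write $\sa_\pi=[1;\pi]$ and $\sbb_\pi=[2;\pi]$, omitting empty subscripts. Let $\Rightarrow$ stand for a descending edge to level $0$ followed by the unique edge back to level $1$. Thus $(1,\pi\pp^i)\Rightarrow(1,\sa_\pi\pp^{i-1})$.

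For $n=2$, the only complete path is $(0,\pp\pp)\to(1,\pp)\Rightarrow(1,\sa)\to(2,\emptyset)$. For $n=3$, the root leads to $(1,\pp\pp)$, from which there are two paths:
\begin{align*}
&(1,\pp\pp)\Rightarrow(1,\sa_\pp)\to(2,\pp)\to(1,\sbb\pp)\Rightarrow(1,\sa_\sbb)\to(2,\sbb)\to(3,\emptyset),\\
&(1,\pp\pp)\Rightarrow(1,\sa\pp)\Rightarrow(1,\sa_\sa)\to(2,\sa)\to(1,\sbb\sa)\to(2,\sbb)\to(3,\emptyset).
\end{align*}
For $n=4$, there are four ways to reach level $2$ for the first time. They end with the patterns $\pp\pp$, $\sa_\pp$, $\sa_\sa$ and $\sa\pp$. None of these, nor $\sa_\sbb$, has an ascending edge at level $2$. The patterns reached at the next return to level $2$ are, with multiplicities,
\begin{gather*}
\pp\pp\mapsto\sbb_\pp,\ \sbb\pp,\ \sa_\sbb;\qquad
\sa_\sbb\mapsto\sbb\sbb,\ \sbb\sbb,\ \sbb;\\
\sa_\pp\mapsto\sbb\pp,\ \pp\sbb;\qquad
\sa_\sa\mapsto\sbb\sa,\ \sa\sbb;\qquad
\sa\pp\mapsto\sbb_\sa,\ \sbb\sa.
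\end{gather*}
Apart from $\sa_\sbb$, each pattern on the right has exactly one continuation to an empty pattern. Hence $\ell_4=5+2+2+2$.
\end{proof}

\section{Forcing framework}\label{sec:forcing}

Throughout this section we work in $\RCA_0+\BS^0_2$. We are given a tower $Q_0,\dots,Q_{n-1}$ over $Z$ and a $Z$-computable coloring $f:[\NN]^n\to k$. Inductions on the level $c$ are external.

\subsection{Atoms and tables}

Computably assign to each integer a sort and an \emph{index}, so that every pair consisting of a sort and an index is assigned to infinitely many integers. Integers with this structure are called \emph{atoms}. The level of an atom is the level of its sort, and the atoms of level $0$ are the \emph{points}. For a set $V$, let $V^{\leq c}$ be the set of its atoms of level at most $c$. For finite $V$, let $\pat V$ list the sorts of its elements in increasing order of the elements.

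A \emph{table} is a function from finite sets to subsets of $k$. By listing $k$ bits for each finite set, we identify tables with sets of integers. An atom $u$ of level $c+1$ and index $e$ \emph{names} the table $g_u=Q_c[e]$.

We shall define tables $I_0,\dots,I_n$ by induction, with the following properties:
\begin{enumerate}
\item[(a)] $I_c\in\M_c$ if $c<n$;
\item[(b)] $|I_c(V)|\leq w(c,\pat V)$;
\item[(c)] $I_c(V)=\emptyset$ if $V$ contains an atom of level greater than $c$.
\end{enumerate}
We start with $I_0(V)=\{f(V)\}$ if $V$ consists of $n$ points, and $I_0(V)=\emptyset$ otherwise. The table $I_{c+1}$ is defined in Section~\ref{sec:limits}, by means of the following extension of $I_c$.

\begin{definition}
Let $c<n$. If $u=\min V$ has level $c+1$, put $F_c(V)=g_u(V\setminus\{u\})$ when this set has at most $w(c,\pat V)$ elements, and $F_c(V)=\emptyset$ when it has more. For all other $V$, including $V=\emptyset$, put $F_c(V)=I_c(V)$.
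\end{definition}

The table $F_c$ is $Q_c$-computable, and $I_c(V)\subseteq F_c(V)$. Moreover $|F_c(V)|\leq w(c,\pat V)$. The description of the targets of edges therefore gives:
\begin{enumerate}
\item[(d)] $F_c(V)=\emptyset$ if $V$ contains an atom of level greater than $c+1$, or if $\max V$ has level greater than $c$.
\end{enumerate}

Call a finite set $X$ \emph{$c$-admissible} if $[c;\pat X]$ is a sort. The empty set is $c$-admissible for all $c<n$, and it is the only $0$-admissible set. For $c\geq1$, if $X<Y$, $Y\neq\emptyset$ and $F_c(X\cup Y)\neq\emptyset$, then $X$ is $c$-admissible, because $(c,\pat(X\cup Y))$ is a node.

\subsection{Simulation}

Fix $c$ with $1\leq c<n$, and suppose that $I_c$ is defined. We now imitate $F_c$ by tables from $\M_{c-1}$.

A \emph{$t$-family} is a sequence of tables $\vec g=(g_X)$, indexed by the $c$-admissible sets $X\subseteq[0,t)$, such that $|g_X(Y)|\leq w(c,\pat X\pat Y)$ for all $Y$. The \emph{true} $t$-family $\vec g^{\,*}$ is given by $g^*_X(Y)=F_c(X\cup Y)$ if $X<Y$, and $g^*_X(Y)=\emptyset$ otherwise.

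\begin{definition}
Let $E\subseteq[0,t)$ and $L\subseteq k$. A $t$-family $\vec g$ \emph{accepts} a finite set $\tau$ \emph{over} $(E,L)$ if $g_X(Y)\subseteq L$ for every $c$-admissible $X\subseteq E$ and every nonempty $Y\subseteq\tau$.

The family $\vec g$ is \emph{faithful} if for all $E\subseteq[0,t)$, $L\subseteq k$ and $i<t$, whenever $\vec g$ accepts some member of $Q_{c-1}[i]$ over $(E,L)$, the true family also accepts some member of $Q_{c-1}[i]$ over $(E,L)$.
\end{definition}

Here the column $Q_{c-1}[i]$ is viewed as a collection of finite sets. The two accepted members need not be the same.

\begin{lemma}\label{lem:simulation}
For every $t$, there is a faithful $t$-family $\vec g_t=(g_{t,X})$ of tables in $\M_{c-1}$. Their indices can be found $Q_c$-computably from $t$.
\end{lemma}
\begin{proof}
Let $N$ be the set of triples $(E,L,i)$ as above such that the true family accepts no member of $Q_{c-1}[i]$ over $(E,L)$. It is bounded and $\Pi^0_1(Q_c)$, so it exists as a finite set by $\IS^0_1$.

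Consider the $t$-families that, for each $(E,L,i)\in N$, accept no member of $Q_{c-1}[i]$ over $(E,L)$. They are all faithful. They are the paths of a binary tree computable from the first $t$ columns of $Q_{c-1}$, with $N$ as a parameter. This tree is infinite, since the true family is a path. It therefore has a path in $\M_{c-1}$. Each table of this path is a column, and $\BS^0_2$ provides a finite list of indices for them.

For a given list of indices, being a $t$-family is a $\Pi^0_1(Q_{c-1})$ property. Being faithful says that for each of boundedly many triples, either a $\Pi^0_1(Q_{c-1})$ statement or a $\Sigma^0_1(Q_c)$ statement holds. As $Q_c$ computes $Q_{c-1}'$, both properties are $\Sigma^0_1(Q_c)$. Hence $Q_c$ can search for a suitable list.
\end{proof}

For each $c$-admissible $X\subseteq[0,t)$, choose $Q_c$-computably an atom $b_t(X)\geq t$ of sort $[c;\pat X]$ that names $g_{t,X}$. Choose these atoms so that $b_t(X)$ increases strictly with the code of $X$. By~\eqref{eq:width}, if $Y>\{b_t(X)\}$ is a nonempty set of atoms of level less than $c$, then
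\begin{equation}\label{eq:name}
F_{c-1}(\{b_t(X)\}\cup Y)=g_{t,X}(Y).
\end{equation}
For $c=0$, let $b_t(\emptyset)$ be the least point $\geq t$. The level $c$ to which $b_t$ refers will always be clear from the context.

\subsection{Limits}\label{sec:limits}

Fix $c<n$, and suppose that $I_c$ is defined. A \emph{configuration} is a pair $\alpha=(X_0,\X)$, where $X_0$ is a finite set and $\X$ is a nonempty finite set of $c$-admissible sets. Its \emph{support} is $X_0\cup\bigcup\X$. If the support is included in $[0,t)$, put
\[ \varphi_t(\alpha)=F_c\bigl(X_0\cup\{b_t(X):X\in\X\}\bigr). \]
Otherwise put $\varphi_t(\alpha)=\emptyset$. The pattern of the set in this formula does not depend on $t$.

\begin{lemma}\label{lem:limit}
There is a function $\varphi$ such that, for every finite set of configurations, $\varphi_t$ agrees with $\varphi$ on this set for infinitely many $t$. If $c<n-1$, it can be chosen in $\M_{c+1}$.
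\end{lemma}
\begin{proof}
Suppose that $c<n-1$, and enumerate the configurations. Consider the finite sequences of values that agree with $\varphi_t$ for infinitely many $t$. They form a $2^k$-branching tree, which has nodes of every length by the pigeonhole principle. Since $(\varphi_t)$ is $Q_c$-computable, this tree is co-c.e.\ in $Q_c'$. Its paths are thus those of an infinite $Q_c'$-computable binary tree, and one of them is in $\M_{c+1}$.

Suppose that $c=n-1$. Then $F_c$ vanishes on sets whose pattern has size greater than $1$. Hence $\varphi_t(\alpha)=\emptyset$ unless $\alpha=(\emptyset,\{\emptyset\})$, and one application of the pigeonhole principle suffices.
\end{proof}

Fix such a function $\varphi$, and define
\[ I_{c+1}(V)=\bigcup\{\varphi(\alpha):\alpha\text{ is a configuration with support }V\}. \]
Property (a) holds by Lemma~\ref{lem:limit}. Property (c) follows from (d) and the definition of admissibility.

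To check (b), let $\alpha=(X_0,\{X_1,\dots,X_j\})$ have support $V$, with $X_1,\dots,X_j$ listed in increasing order of their codes, and suppose that $\varphi(\alpha)\neq\emptyset$. Put
\[ \pi_\alpha=\pat X_0\,[c;\pat X_1]\cdots[c;\pat X_j]. \]
Since $\varphi(\alpha)=\varphi_t(\alpha)$ for some large $t$, we have $|\varphi(\alpha)|\leq w(c,\pi_\alpha)$. The positions of $X_0,\dots,X_j$ inside $V$ determine an ascending edge from $(c,\pi_\alpha)$ to $(c+1,\pat V)$. Distinct configurations with support $V$ determine distinct edges. Summing over them gives $|I_{c+1}(V)|\leq w(c+1,\pat V)$.

This completes the definition of the tables. The colors of the solution will be taken from
\[ L=\bigcup_{c\leq n}I_c(\emptyset). \]
By (b), $|L|\leq\ell_n$, and $I_n(V)=\emptyset$ for every nonempty $V$.

\subsection{Forcing conditions}

\begin{definition}
Let $c<n$. A set $E$ is \emph{$c$-good} if $F_j(V)\subseteq L$ for all $j\leq c$ and all finite $V\subseteq E$. It is \emph{$c$-ready} if, in addition, $I_{c+1}(V)\subseteq L$ for all finite $V\subseteq E$. A \emph{condition} is a finite $(n-1)$-good set. Conditions are ordered by end extension.
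\end{definition}

The following facts are immediate from the definitions.
\begin{itemize}
\item Subsets of $c$-good sets are $c$-good.
\item By (d), whether $E$ is $c$-good depends only on $E^{\leq c+1}$.
\item For $c\geq1$, every $c$-good set is $(c-1)$-ready.
\item The empty set is a condition, and every condition is $(n-1)$-ready.
\end{itemize}

The next lemma says that a ready set can receive a complete batch of new atoms of level $c$.

\begin{lemma}\label{lem:batch}
Let $E$ be finite and $c$-ready. For infinitely many $t$, the set $E\cup B_t$ is $c$-good, where
\[ B_t=\{b_t(X):X\subseteq E\text{ is $c$-admissible}\}. \]
\end{lemma}
\begin{proof}
Take $t$ above $E$ such that $\varphi_t$ agrees with $\varphi$ on all configurations whose support is included in $E$. Let $V\subseteq E\cup B_t$ meet $B_t$. Then $F_c(V)=\varphi_t(\alpha)$ for such a configuration $\alpha$. If $W$ is its support, then
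\[ F_c(V)=\varphi(\alpha)\subseteq I_{c+1}(W)\subseteq L. \]
For $j<c$, we have $F_j(V)=\emptyset$ by (d), since $\max V$ has level $c$.
\end{proof}

\subsection{Forcing relation}

The generic object is an infinite set $G$ of atoms, and the solution will be $G^{\leq0}$. For each $j<n-1$, we control the jump of $G^{\leq j}\oplus P_j$.

Say that a finite set $E$ \emph{halts on} $(j,e)$ if $\Phi_e^{\sigma\oplus P_j}(e)$ converges within $\max\sigma$ steps for some nonempty initial segment $\sigma$ of $E^{\leq j}$. If $G^{\leq j}$ is infinite, then $e\in(G^{\leq j}\oplus P_j)'$ if and only if some initial segment of $G$ halts on $(j,e)$.

\begin{definition}
A finite set $E$ \emph{refutes} $(j,e)$ if there is no finite set $\tau>E^{\leq j+1}$ of atoms of level at most $j$ such that $E^{\leq j+1}\cup\tau$ is $j$-good and halts on $(j,e)$. The \emph{requirements} are the following.
\begin{itemize}
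\item $E$ \emph{meets} $\R^0_e$ if it contains a point greater than $e$.
\item For $j<n-1$, $E$ \emph{meets} $\R^{j+1}_e$ if it halts on $(j,e)$ or refutes $(j,e)$.
\end{itemize}
\end{definition}

Halting on $(j,e)$ is $P_j$-decidable, and refuting $(j,e)$ is $\Pi^0_1(Q_j)$. So for every $j<n$, whether $E$ meets $\R^j_e$ depends only on $E^{\leq j}$, and it is $P_j$-decidable uniformly in $E$ and $e$.

\begin{lemma}\label{lem:truth}
Let $G$ be an $(n-1)$-good set with infinitely many points, and let $j<n-1$. Suppose that for every $e$, some initial segment of $G$ meets $\R^{j+1}_e$. Then
\[ (G^{\leq j}\oplus P_j)'\leq_TG^{\leq j+1}\oplus P_{j+1}. \]
\end{lemma}
\begin{proof}
Given $e$, search for an initial segment $E$ of $G^{\leq j+1}$ that meets $\R^{j+1}_e$. If $E$ halts on $(j,e)$, then $e\in(G^{\leq j}\oplus P_j)'$.

Suppose that $E$ refutes $(j,e)$. Every initial segment of $G^{\leq j}$ is an initial segment of some set $E^{\leq j}\cup\tau$, where $\tau$ is a finite subset of $G^{\leq j}$ and $\tau>E$. The set $E\cup\tau$ is $j$-good, being a subset of $G$, so it does not halt on $(j,e)$. Hence $e\notin(G^{\leq j}\oplus P_j)'$.
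\end{proof}

We now come to the density lemma, which is the core of the argument. Faithfulness is used in two ways. For a requirement of level $c$, the atoms $b_t(X)$ are actually added, and they force divergence. For a requirement of lower level, they are added only hypothetically, in order to show that a witness exists.

\begin{lemma}\label{lem:density}
Let $j\leq c<n$, let $e\in\NN$, and let $E$ be finite and $c$-ready. There is a finite set $\tau>E$ of atoms of level at most $c$ such that $E\cup\tau$ is $c$-good and meets $\R^j_e$.
\end{lemma}
\begin{proof}
We argue by induction on $c$. For $c=0$, take $\tau=B_t$ from Lemma~\ref{lem:batch}, with $t>e$.

Let $c\geq1$. Call a finite set $\tau>E$ of atoms of level less than $c$ \emph{successful} if
\begin{itemize}
\item $j=c$ and $E\cup\tau$ halts on $(c-1,e)$, or
\item $j<c$ and $E\cup\tau$ meets $\R^j_e$.
\end{itemize}
In both cases $E\cup\tau$ meets $\R^j_e$. Let $D$ be the collection of successful $\tau$ such that $E\cup\tau$ is $(c-1)$-good. It is computable from $P_{c-1}$, $I_{c-1}$ and the finitely many tables named by the atoms of level $c$ in $E$. Hence $D=Q_{c-1}[i]$ for some $i$. By Lemma~\ref{lem:batch}, choose $t>i$ above $E$ such that $E\cup B_t$ is $c$-good.

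\smallskip\noindent
\emph{Case 1: the true $t$-family accepts some $\tau\in D$ over $(E,L)$.} Let $V\subseteq E\cup\tau$ meet $\tau$, and write $X=V\cap E$ and $Y=V\cap\tau$. If $X$ is $c$-admissible, then $F_c(V)=g^*_X(Y)\subseteq L$. Otherwise $F_c(V)=\emptyset$. So $E\cup\tau$ is $c$-good, and $\tau$ is as required.

\smallskip\noindent
\emph{Case 2: it accepts no member of $D$ over $(E,L)$.} By faithfulness, neither does $\vec g_t$. We claim the following.
\begin{quote}
$(*)$\quad If $\tau>B_t$ consists of atoms of level less than $c$, and $E\cup B_t\cup\tau$ is $(c-1)$-good, then $\tau$ is not successful.
\end{quote}
Indeed, by~\eqref{eq:name}, the family $\vec g_t$ accepts such a set $\tau$ over $(E,L)$. So $\tau\notin D$. Since $E\cup\tau$ is $(c-1)$-good, $\tau$ is not successful.

Suppose that $j=c$. The set $B_t$ is nonempty, lies above $E$, and consists of atoms of level $c$. Therefore $(*)$ says that $E\cup B_t$ refutes $(c-1,e)$, and $B_t$ is the required extension.

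Suppose that $j<c$. The set $E\cup B_t$ is $c$-good, hence $(c-1)$-ready. By the induction hypothesis, there is a set $\tau>B_t$ of atoms of level less than $c$ such that $E\cup B_t\cup\tau$ is $(c-1)$-good and meets $\R^j_e$. Meeting $\R^j_e$ does not depend on atoms of level $c$, so $\tau$ is successful. This contradicts $(*)$. Thus Case~2 does not occur when $j<c$.
\end{proof}

\begin{proposition}[$\RCA_0+\BS^0_2$]\label{prop:core}
Let $Q_0,\dots,Q_{n-1}$ be a tower over $Z$, and let $f:[\NN]^n\to k$ be $Z$-computable. There is an infinite set $H\leq_TQ_{n-1}$ on which $f$ takes at most $\ell_n$ values, and such that every $\Sigma^0_{n-1}(H\oplus Z)$ predicate is $\Delta^0_1(Q_{n-1})$.
\end{proposition}
\begin{proof}
List the requirements $\R^j_e$ for $j<n$ and $e\in\NN$. Put $E_0=\emptyset$, and let $E_{i+1}$ be the least condition that end extends $E_i$ and meets the $i$th requirement. It exists by Lemma~\ref{lem:density} with $c=n-1$. Being a condition and meeting a requirement are $Q_{n-1}$-decidable. So by $\IS^0_1$, the sequence $(E_i)$ is total and $Q_{n-1}$-computable.

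Let $G=\bigcup_iE_i$ and $H=G^{\leq0}$. The requirements $\R^0_e$ make $H$ infinite. As the $E_i$ are initial segments of $G$, we have $G\leq_TQ_{n-1}$. The set $G$ is $(n-1)$-good, so $f(V)\in L$ for every $V\in[H]^n$.

We show by induction on $c<n$ that every $\Sigma^0_c(H\oplus Z)$ predicate is $\Delta^0_1(G^{\leq c}\oplus P_c)$. This is clear for $c=0$. If it holds for some $c<n-1$, then every $\Sigma^0_{c+1}(H\oplus Z)$ predicate is $\Sigma^0_1(G^{\leq c}\oplus P_c)$. By Lemma~\ref{lem:truth}, it is then $\Delta^0_1(G^{\leq c+1}\oplus P_{c+1})$. To conclude, note that $G^{\leq n-1}\oplus P_{n-1}\leq_TQ_{n-1}$.
\end{proof}

\section{Conservation over $\BS^0_{n+1}$}\label{sec:conservation}

We prove Main Theorem~\ref{main:conservation} by adding solutions to a model without changing its integers, as in~\cite{cjs,sy}.

\begin{lemma}\label{lem:extension}
Let $(M,S)$ be a countable model of $\RCA_0+\BS^0_{n+1}$ topped by $Z$. Let $k\in M$, and let $f:[M]^n\to k$ belong to $S$. There is an unbounded $H\subseteq M$ on which $f$ takes at most $\ell_n$ values, and such that the $\Delta^0_1(H\oplus Z)$ sets form a model of $\RCA_0+\BS^0_{n+1}$.
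\end{lemma}
\begin{proof}
For each $c<n$, the $\Delta^0_1(Z^{(c)})$ sets form a model of $\RCA_0+\BS^0_2$. We choose Scott codes $Q_0,\dots,Q_{n-1}$ successively. At step $c$, the set $P_c$ is $Z^{(c)}$-computable. Lemma~\ref{lem:scott} and Proposition~\ref{prop:hajek} then give a Scott code $Q_c$ having $P_c$ as a column, with $(Q_c\oplus Z^{(c)})'\leq_TZ^{(c+1)}$. In particular $Q_c'\leq_TZ^{(c+1)}$, so the construction can go on.

By Proposition~\ref{prop:hajek}, the $\Delta^0_1(Q_{n-1})$ sets form a model of $\RCA_0+\BS^0_2$. This model contains $f$ and the whole tower. Apply Proposition~\ref{prop:core} in it to obtain $H$.

Every $\Sigma^0_{n-1}(H\oplus Z)$ predicate is $\Delta^0_1(Q_{n-1})$, so every $\Sigma^0_{n+1}(H\oplus Z)$ predicate is $\Sigma^0_2(Q_{n-1})$. Hence $\BS^0_{n+1}$ holds relative to $H\oplus Z$. So does $\IS^0_1$, since $H\oplus Z\leq_TQ_{n-1}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:conservation}]
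Suppose that $\RCA_0+\BS^0_{n+1}$ does not prove $\forall Z\,\psi(Z)$, where $\psi$ is arithmetical. There is then a countable model $(M,S_0)$ of this theory, topped by a set $Z$ for which $\psi(Z)$ fails.

Lemma~\ref{lem:extension} adds a solution to any instance of $\RT^n_{<\infty,\ell}$. Proposition~\ref{prop:hajek} adds a path through any infinite binary tree; it preserves $\BS^0_{n+1}$, since it adds no new $\Sigma^0_2$ predicate. In both cases the new model is countable and topped.

By dovetailing, we get a chain $S_0\subseteq S_1\subseteq\cdots$ in which every instance of either problem eventually receives a solution. The structure $(M,\bigcup_iS_i)$ satisfies $\WKL_0+\RT^n_{<\infty,\ell}$, and $\psi(Z)$ still fails in it. This proves conservation.

Any model of $\BS_{n+1}$, together with its $\Delta_1$ sets, satisfies $\RCA_0+\BS^0_{n+1}$. So the first-order part of $\RT^n_{<\infty,\ell}$ is included in $\BS_{n+1}$. The reverse inclusion is Theorem~\ref{thm:my}.
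\end{proof}

\section{Full induction below $\ACA_0$}\label{sec:pa}

We turn to Main Theorem~\ref{main:pa}. The argument starts from the idea behind the Catalan lower bound of~\cite{cp}, which is to split a tuple along the large gaps given by the modulus of the halting set. We then color the resulting blocks by the same construction, one jump higher.

\begin{definition}
A set $X$ is \emph{high$_m$ over $Z$} if every $\Sigma^0_{m+1}(Z)$ predicate is $\Delta^0_{m+1}(X\oplus Z)$. For $n\geq3$, a coloring of $[\NN]^n$ is \emph{tight over $Z$} if it is $Z$-computable, and it takes all of its colors on every infinite set that is not high$_{n-3}$ over $Z$. For $n\leq2$, we call tight the coloring with a single color.
\end{definition}

High$_m$ implies high$_{m+1}$, and high$_0$ means $Z'\leq_TX\oplus Z$. If $Y\leq_T(X\oplus Z)'$ is high$_m$ over $Z'$, then $X$ is high$_{m+1}$ over $Z$.

\subsection{Cells}

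Work in $\RCA_0+\BS^0_3$, and fix $Z$. Let $Z'_s$ be the part of $Z'$ enumerated by stage $s$. Let $\mu(x)$ be the least $s>x$ such that $Z'_s\uh x=Z'\uh x$. Put $m_0=0$ and $m_{i+1}=\mu(m_i)$, and call $[m_i,m_{i+1})$ the \emph{$i$th cell}. The cells form a $Z'$-computable partition of $\NN$.

\begin{lemma}\label{lem:cells}
Suppose that $Z'\not\leq_TX\oplus Z$. Let $\C$ be an $X\oplus Z$-computable collection of nonempty finite sets whose minima are unbounded. Then infinitely many cells include a member of $\C$.
\end{lemma}
\begin{proof}
Suppose not. Given a large enough $x$, search for $C_1,C_2\in\C$ with $\{x\}<C_1<C_2$. Each of these sets meets at least two cells. So there is an $i$ with $x<m_i<m_{i+1}\leq\max C_2$. As $\mu$ is nondecreasing, $\mu(x)\leq\mu(m_i)\leq\max C_2$. Thus $X\oplus Z$ computes a bound on $\mu$, and therefore computes $Z'$.
\end{proof}

\subsection{Tight colorings}

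\begin{lemma}\label{lem:tight}
For each $n\geq1$, $\RCA_0+\BS^0_{n+1}$ proves that over every $Z$, there is a tight coloring of $[\NN]^n$ with $\lambda_n$ colors.
\end{lemma}
\begin{proof}
This is trivial for $n\leq2$. Let $n\geq2$, assume the lemma up to $n$, and work in a model of $\RCA_0+\BS^0_{n+2}$. For each $r\leq n$, fix a coloring $g_r$ of $[\NN]^r$ with $\lambda_r$ colors that is tight over $Z$. The $\Delta^0_2$ sets satisfy $\RCA_0+\BS^0_{n+1}$. Applying the induction hypothesis in that model, fix also colorings $\hat g_r$ of $[\NN]^r$ with $\lambda_r$ colors that are tight over $Z'$.

Given $V\in[\NN]^n$, let $i_1<\dots<i_j$ be the numbers of the cells that $V$ meets. Let $V_1,\dots,V_j$ be the corresponding parts of $V$, and let $r_1,\dots,r_j$ be their sizes. Put
\[ h(V)=\bigl(r_1,\dots,r_j;\ \hat g_j(\{i_1,\dots,i_j\});\ g_{r_1}(V_1),\dots,g_{r_j}(V_j)\bigr). \]
By~\eqref{eq:lambda}, $h$ is a coloring with $\lambda_{n+1}$ colors, and it is $Z'$-computable. The limit lemma gives a $Z$-computable coloring $g$ of $[\NN]^{n+1}$, with the same colors, such that $h(V)=\lim_zg(V\cup\{z\})$. Any color taken by $h$ on an infinite set is also taken by $g$ on that set. It therefore suffices to show that $h$ takes all its colors on every infinite $X$ that is not high$_{n-2}$ over $Z$.

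Call a finite set \emph{rich} if each $g_r$, for $r\leq n$, takes all its colors on it. No tail of $X$ is high$_{n-2}$ over $Z$, so by tightness every tail of $X$ has a rich subset. Let $Y$ be the set of $i$ such that the part of $X$ in the $i$th cell is rich. By Lemma~\ref{lem:cells}, $Y$ is infinite. Moreover $Y\leq_TX\oplus Z'$. If $3\leq j\leq n$, then $Y$ is not high$_{j-3}$ over $Z'$, since otherwise $X$ would be high$_{j-2}$ over $Z$. Hence each $\hat g_j$, for $j\leq n$, takes all its colors on $Y$.

To realize a color $(r_1,\dots,r_j;\gamma;\gamma_1,\dots,\gamma_j)$, choose $i_1<\dots<i_j$ in $Y$ with $\hat g_j$-color $\gamma$. Then choose, in the part of $X$ lying in cell $i_q$, a set of size $r_q$ with $g_{r_q}$-color $\gamma_q$. The union of these sets has the desired color.
\end{proof}

In dimension $4$, one more color can be gained.

\begin{lemma}\label{lem:seven}
$\RCA_0+\BS^0_5$ proves that over every $Z$, there is a tight coloring of $[\NN]^4$ with $7$ colors.
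\end{lemma}
\begin{proof}
Take the coloring $h$ of triples from the previous proof. One of its six colors is that of the triples $x<y<z$ in which $y$ and $z$ share a cell and $x$ lies in an earlier cell. We split this color in two.

Let $v(x,y)$ be the set of $e<x$ such that $\Phi_e^{Z'}(e)$ halts within $y$ steps. Define $v(x,y,z)$ in the same way, with the oracle $Z'_z$. Then
\[ \lim_zv(x,y,z)=v(x,y)\qquad\text{and}\qquad\lim_yv(x,y)=Z''\uh x. \]
Call a triple of the above color \emph{right} if $v(x,y,z)=v(x,y)$, and \emph{wrong} otherwise. The refined coloring is $Z'$-computable. As before, it suffices to show that right and wrong triples both occur in every infinite $X$ that is not high$_1$ over $Z$.

Fix $x\in X$. The pairs $y<z$ in $X$ with $v(x,y,z)=Z''\uh x$ form an $X\oplus Z$-computable collection whose minima are unbounded. By Lemma~\ref{lem:cells}, one of them lies in a cell beyond that of $x$, and so far out that $v(x,y)=Z''\uh x$. This gives a right triple.

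Suppose that $X$ contains no wrong triple. Fix $x\in X$, and consider the pairs $y<z$ in $X$ with $v(x,y,z)\neq Z''\uh x$. Only finitely many cells include such a pair. By Lemma~\ref{lem:cells}, their minima are bounded. Hence $Z''\uh x$ is the unique $v$ such that
\[ \exists u\ \forall y,z\in X\ \bigl(u<y<z\to v(x,y,z)=v\bigr). \]
As this holds for every $x\in X$, the set $Z''$ is $\Delta^0_2(X\oplus Z)$. So $X$ is high$_1$ over $Z$, a contradiction.
\end{proof}

The last step turns highness into induction. The same mechanism underlies the result of H\"olzl, Jain and Stephan~\cite{hjs} that the domination principle yields all arithmetical induction over $\BS^0_2$.

\begin{proof}[Proof of Main Theorem~\ref{main:pa}]
Consider a model of $\RCA_0+\RT^n_{<\infty,\ell}$. By Theorem~\ref{thm:my}, it satisfies $\BS^0_{n+1}$, and hence $\IS^0_n$. By Lemma~\ref{lem:tight} or Lemma~\ref{lem:seven}, over every $Z$ in the model there is a tight coloring of $[\NN]^n$ with more than $\ell$ colors. A solution to this coloring omits a color. So for every $Z$, the model contains a set $X$ that is high$_{n-3}$ over $Z$.

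Suppose that the model satisfies $\IS^0_m$ for some $m\geq n$. Let $\psi$ be a $\Sigma^0_{m+1}(Z)$ formula, and take $X$ as above. Since $X$ is high$_{m-1}$ over $Z$, every $\Pi^0_m(Z)$ predicate is $\Sigma^0_m(X\oplus Z)$. Thus $\psi$ is equivalent to a $\Sigma^0_m(X\oplus Z)$ formula, and induction holds for $\psi$. By external induction, the model satisfies $\IS^0_m$ for every $m$.

Conversely, $\ACA_0$ proves $\RT^n_{<\infty,\ell}$ and is conservative over $\PA$ (see~\cite{simpson}). So the first-order part is exactly $\PA$.
\end{proof}

\section{Low and high solutions}\label{sec:effective}

We finally return to the standard model, where Proposition~\ref{prop:core} gives a stronger form of the first item of Main Theorem~\ref{main:effective}.

\begin{theorem}\label{thm:pa-degree}
Let $n\geq2$, and let $P$ have PA degree over $\emptyset^{(n-1)}$. Every computable finite coloring of $[\NN]^n$ takes at most $\ell_n$ values on some infinite set $H$ such that $H^{(n-1)}\leq_TP$.
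\end{theorem}
\begin{proof}
By Lemma~\ref{lem:scott} and the low basis theorem~\cite{js}, choose the first $n-1$ codes of a tower over $\emptyset$ so that $Q_c'\leq_T\emptyset^{(c+1)}$. The set $P$ then computes a Scott code $Q_{n-1}$ having $Q_{n-2}'$ as a column. Apply Proposition~\ref{prop:core}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:effective}]
For the first item, use the low basis theorem to choose $P$ of PA degree over $\emptyset^{(n-1)}$ with $P'\leq_T\emptyset^{(n)}$. The set $H$ given by Theorem~\ref{thm:pa-degree} satisfies $H^{(n)}\leq_TP'\leq_T\emptyset^{(n)}$.

For the second item, take the coloring of Lemma~\ref{lem:tight} or Lemma~\ref{lem:seven} with $Z=\emptyset$. Every solution $H$ is high$_{n-3}$. So $\emptyset^{(m+1)}\leq_TH^{(m)}$ for all $m\geq n-3$, and $H$ is not low$_m$ for any $m$.
\end{proof}

The index $n$ in the first item cannot be lowered, whatever the value of $\ell$. Cholak, Giusto, Hirst and Jockusch~\cite{cghj} built a computable $f:[\NN]^n\to\NN$ that takes every value on every infinite $\Sigma^0_n$ set. The instance $\min(f,\ell)$ has no $\Sigma^0_n$ solution, and hence no low$_{n-1}$ one.

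By the limit lemma, the first item also applies to non-computable instances. Every $\Delta^0_m$ finite coloring of $[\NN]^r$, with $r\geq2$, takes at most $\ell_{m+r-1}$ values on an infinite set of low$_{m+r-1}$ degree. For pairs, this is the same lowness bound that Levy Patey and Mimouni~\cite{lm} obtained for tournaments.

\end{document}
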